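\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LS}{\operatorname{L\Sigma}}
\newcommand{\KLS}{\operatorname{KL\Sigma}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\cont}{\mathfrak c}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Sc}{\mathcal S}
\newcommand{\F}{\mathbb F}
\newcommand{\lat}{\mathbb L}

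\begin{document}

\title[Dense metrizable subspaces and $\LS(\K)$]{On dense metrizable subspaces of compact spaces in the classes $\LS(\K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kubi\'s, Okunev and Szeptycki proved that the spaces in $\KLS(<\omega)$ have dense metrizable subspaces. We determine exactly how far this theorem extends. Let $\K$ be a class of compact spaces stable under closed subspaces and continuous images. Then all compact spaces in $\LS(\K)$ have dense metrizable subspaces if and only if some countable compact space does not belong to $\K$. The negative half is witnessed, in ZFC, by a first countable Corson compact space which maps onto the Cantor set with countable fibers and whose metrizable subspaces are all nowhere dense. This settles in ZFC a problem posed by Tka\v cenko in 1991. We also prove that the class of compact spaces in $\LS(<\omega)$ is absolute. The last two results answer Questions 7.1 and 7.2 of Kubi\'s, Okunev and Szeptycki.
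\end{abstract}

\maketitle

\section{Preliminaries}

Spaces are assumed to be Tychonoff, and undefined topological notions can be found in \cite{Eng}. No axioms beyond ZFC are used. We write $\cont$ for the cardinality of the continuum.

Let $\K$ be a class of compact spaces. Following \cite{KOS}, we write $X\in\LS(\K)$ if $X$ is the image of a second countable space $M$ under an upper semicontinuous multivalued mapping whose values belong to $\K$. If $M$ can be chosen compact, we write $X\in\KLS(\K)$. In particular, a compact space is in $\KLS(\K)$ whenever it maps continuously onto a metrizable space with all fibers in $\K$. For the class of metrizable compacta the notation is $\LS(\leqslant\omega)$ and $\KLS(\leqslant\omega)$, and for the class of finite spaces it is $\LS(<\omega)$ and $\KLS(<\omega)$.

Given a family $\N$ of closed subsets of $X$, the \emph{section} of $\N$ at $x\in X$ is the set
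$$C_x=\bigcap\{N\in\N: x\in N\},$$
where the intersection of the empty family is $X$. The following description is known; see \cite[Section 2]{KOS}.

\begin{proposition}\label{sections}
Let $\K$ be stable under closed subspaces. A compact space $X$ is in $\LS(\K)$ if and only if some countable family of closed subsets of $X$ has all its sections in $\K$.
\end{proposition}

\begin{proof}
By \cite[Proposition 2.2]{KOS}, $X\in\LS(\K)$ if and only if there are a cover $\mathcal C\subseteq\K$ of $X$ and a countable family $\N$ such that, whenever $C\in\mathcal C$ and $U\supseteq C$ is open, some $N\in\N$ satisfies $C\subseteq N\subseteq U$. By regularity we can take the members of $\N$ closed, and then $x\in C\in\mathcal C$ implies $C_x\subseteq C$. For the converse, use the cover by sections and the finite intersections of members of $\N\cup\{X\}$.
\end{proof}

A family of sets is \emph{$\sigma$-disjoint} if it is a countable union of disjoint families. We need the following theorem.

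\begin{proposition}[White \cite{White}]\label{white}
If a first countable Hausdorff space has a $\sigma$-disjoint $\pi$-base, then it has a dense metrizable subspace.
\end{proposition}

Conversely, if a space $U$ has a dense metrizable subspace $Z$, then $U$ has a $\sigma$-disjoint $\pi$-base. Indeed, take a $\sigma$-discrete base of $Z$ consisting of nonempty sets, and replace each of its members $B$ by $\Int_U\cl_U B$.

The $\alpha$th Cantor--Bendixson derivative of $K$ is denoted by $K^{(\alpha)}$. We shall witness $K^{(\alpha)}\neq\emptyset$ by countably many sets. For each $\alpha<\omega_1$ fix a tree $\tau_\alpha\subseteq\omega^{<\omega}$ and a function $\rho\colon\tau_\alpha\to\alpha+1$ with $\rho(\emptyset)=\alpha$, built by the following rules. If $\rho(s)=0$, then $s$ is terminal. Otherwise $s\cat n\in\tau_\alpha$ for all $n$. If $\rho(s)=\gamma+1$, then $\rho(s\cat n)=\gamma$ for all $n$, and if $\rho(s)$ is a limit ordinal, then the ordinals $\rho(s\cat n)$ increase to $\rho(s)$. An \emph{$\alpha$-scheme} is a family of sets $(a_s)_{s\in\tau_\alpha}$ such that $a_{s\cat n}\subseteq a_s$, and the sets $a_{s\cat n}$, $n\in\omega$, are pairwise disjoint whenever $\rho(s)$ is a successor.

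A \emph{basic lattice} for a compact space $Y$ is a lattice of closed sets which contains $\emptyset$ and $Y$ and is a base for the closed sets. By compactness, each point of $Y$ has a neighborhood base contained in such a lattice.

\begin{lemma}\label{scheme}
Let $\lat$ be a basic lattice for a compact space $Y$, let $K\subseteq Y$ be closed, and let $\alpha<\omega_1$. Then $K^{(\alpha)}\neq\emptyset$ if and only if there is an $\alpha$-scheme of elements of $\lat$, each of which meets $K$.
\end{lemma}

\begin{proof}
Given such a scheme, induction on $\rho(s)$ shows that
\begin{equation}\label{rank}
(K\cap a_s)^{(\rho(s))}\neq\emptyset .
\end{equation}
At successor steps we use that an infinite compact space has a non-isolated point, and at limit steps we use compactness.

Conversely, suppose $K^{(\alpha)}\ne\emptyset$. Put $a_\emptyset=Y$, and suppose that $a_s$ satisfies \eqref{rank}. If $\rho(s)$ is a limit, put $a_{s\cat n}=a_s$. If $\rho(s)=\gamma+1$, then $(K\cap a_s)^{(\gamma)}$ is infinite. Hence there are points $y_n$ of this set with pairwise disjoint neighborhoods $c_n\in\lat$, $n\in\omega$. The sets $a_{s\cat n}=a_s\cap c_n$ again satisfy \eqref{rank}.
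\end{proof}

\section{The classes $\LS(\Sc_\alpha)$}

Tka\v cenko \cite{Tkacenko} asked whether all compact spaces in $\LS(\leqslant\omega)$, which he called metrizable-approximable, have dense metrizable subspaces. He showed that the linearly ordered ones do. Kubi\'s, Okunev and Szeptycki obtained the same conclusion for $\KLS(<\omega)$ \cite[Corollary 5.7]{KOS}. They also observed that a space of Todor\v cevi\'c \cite{Tod00} is a counterexample when $\mathrm{MA}_{\omega_1}$ fails, and they asked whether $\KLS(\leqslant\omega)$ contains a counterexample in ZFC \cite[Question 7.1]{KOS}. Several other problems on compact spaces in $\LS(\leqslant\omega)$ have since been solved by Avil\'es and Krupski \cite{AK}, but as far as we know this one remained open.

Our main result decides the problem for every class of fibers with the usual stability properties.

\begin{theorem}\label{main}
Let $\K$ be a class of compact spaces stable under closed subspaces and continuous images. The following are equivalent.
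\begin{enumerate}
\item[$(a)$] Each compact space in $\LS(\K)$ has a dense metrizable subspace.
\item[$(b)$] Each space in $\KLS(\K)$ has a dense metrizable subspace.
\item[$(c)$] Each compact space that maps continuously onto $2^\omega$ with all fibers in $\K$ has a dense metrizable subspace.
\item[$(d)$] Some countable compact space does not belong to $\K$.
\end{enumerate}
\end{theorem}

The result of \cite{KOS} is statement $(b)$ for the class of finite spaces. The proof of Theorem \ref{main} is completed at the end of Section \ref{s:example}. We begin by locating the classes that satisfy $(d)$.

For $\alpha<\omega_1$, let $\Sc_\alpha$ be the class of all compact spaces $K$ with $K^{(\alpha)}=\emptyset$. Thus $\LS(\Sc_1)=\LS(<\omega)$, while for $\alpha\geqslant2$ the members of $\Sc_\alpha$ need not be metrizable.

\begin{proposition}\label{omit}
Let $\K$ be stable under closed subspaces and continuous images. If some countable compact space is not in $\K$, then $\K\subseteq\Sc_\alpha$ for some $\alpha<\omega_1$.
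\end{proposition}

\begin{proof}
Let $L\notin\K$ be countable and compact, and fix $\alpha<\omega_1$ with $L^{(\alpha)}=\emptyset$. By the Mazurkiewicz--Sierpi\'nski theorem \cite{MS}, countable compact spaces are homeomorphic to countable ordinals. Consequently $L$ embeds into $[0,1]$, and also into every countable compact space whose $\alpha$th derivative is nonempty.

A non-scattered compact space maps onto $[0,1]$ \cite{PS}. So all members of $\K$ are scattered, and hence zero-dimensional. Suppose that $K\in\K$ and $K^{(\alpha)}\neq\emptyset$. Lemma \ref{scheme} gives an $\alpha$-scheme $(a_s)$ of nonempty clopen subsets of $K$. Let $f\colon K\to2^{\tau_\alpha}$ be the diagonal of their characteristic functions. The sets $f[a_s]$ form an $\alpha$-scheme of nonempty closed subsets of $f[K]$, so $f[K]^{(\alpha)}\neq\emptyset$. The space $f[K]$ is metrizable and belongs to $\K$, so it is scattered and therefore countable. Thus $L$ embeds into $f[K]$ and $L\in\K$, a contradiction.
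\end{proof}

\section{Sections of bounded height}

The argument for $\KLS(<\omega)$ in \cite{KOS} goes through forcing extensions, following Todor\v cevi\'c's treatment of Rosenthal compacta \cite{Tod99}. We use Baire category instead, and we need information only about a topologically large set of sections.

In this section $X$ is a compact space and $\N$ is a countable family of closed subsets of $X$, with sections $C_x$. For a closed set $F\subseteq X$ and $\beta<\omega_1$ put
$$H_\beta(F)=\{x\in X:(C_x\cap F)^{(\beta)}\neq\emptyset\}.$$
A nonempty open set $V\subseteq X$ will be called \emph{bad} if no nonempty open subset of $V$ has a $\sigma$-disjoint $\pi$-base. Nonempty open subsets of bad sets are bad.

\begin{lemma}\label{bad}
For every $\beta<\omega_1$ and every bad set $V$ there is a $\sigma$-disjoint family $\B(V,\beta)$ of nonempty open subsets of $V$ with the following property: if a closed set $F\subseteq X$ meets every member of $\B(V,\beta)$, then $V\setminus H_\beta(F)$ is meager.
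\end{lemma}

\begin{proof}
We use induction on $\beta$, for all bad sets at once.

Let $\B(V,0)$ be the countable family of all nonempty sets of the form $V\cap\Int N_1\cap\dots\cap\Int N_k$, where $k\geqslant0$ and $N_i\in\N$. Suppose that $F$ meets all these sets, and that $x\in V$ lies on the boundary of no member of $\N$. Then $F$ meets every finite intersection of members of $\N$ containing $x$, so $C_x\cap F\neq\emptyset$ by compactness. The excluded points $x$ form a meager set.

If $\beta$ is a limit ordinal, put $\B(V,\beta)=\bigcup_{\gamma<\beta}\B(V,\gamma)$. This works because $\beta$ is countable and $H_\beta(F)=\bigcap_{\gamma<\beta}H_\gamma(F)$ by compactness.

We now pass from $\beta$ to $\beta+1$. Let $W\subseteq V$ be nonempty and open. No nonempty open $G\subseteq W$ has a $\pi$-base contained in $\B(W,\beta)$, so every such $G$ has a nonempty open subset containing no member of $\B(W,\beta)$. By regularity and Zorn's lemma, there is a disjoint family $\D(W)$ of nonempty open sets, with union dense in $W$, such that for each $W'\in\D(W)$
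\begin{equation}\label{small}
\cl W'\subseteq W\quad\text{and}\quad \cl W'\text{ contains no member of }\B(W,\beta).
\end{equation}
Put $\W_0=\{V\}$ and $\W_{n+1}=\bigcup_{W\in\W_n}\D(W)$. Each $\W_n$ is a disjoint family whose union is dense in $V$. Let $\B(V,\beta+1)$ consist of all nonempty sets $B\cap W'$, where
$$n\in\omega,\quad W\in\W_n,\quad B\in\B(W,\beta),\quad W'\in\D(W).$$
Write each $\B(W,\beta)$ as the union of disjoint families $\B_m(W)$, $m\in\omega$. For fixed $n$ and $m$, the sets $B\cap W'$ with $W\in\W_n$, $B\in\B_m(W)$ and $W'\in\D(W)$ are pairwise disjoint. So $\B(V,\beta+1)$ is $\sigma$-disjoint.

Suppose that a closed set $F$ meets every member of $\B(V,\beta+1)$. For $W\in\W_n$ and $W'\in\D(W)$ consider the closed set
$$F_{W'}=(F\cap\cl W)\setminus W'.$$
We claim that $F_{W'}$ meets every $B\in\B(W,\beta)$. By \eqref{small}, $B\setminus\cl W'$ is a nonempty open subset of $W$, so it meets some $W''\in\D(W)$, and necessarily $W''\neq W'$. Then $F$ meets $B\cap W''$, which is a subset of $W\setminus W'$. This proves the claim. By the induction hypothesis, $W'\setminus H_\beta(F_{W'})$ is meager.

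A union of meager sets lying in pairwise disjoint open sets is meager. Hence, for all $x\in V$ outside a meager set, there are $W_n\in\W_n$, $n\in\omega$, such that
$$x\in W_{n+1}\in\D(W_n)\quad\text{and}\quad (C_x\cap F_{W_{n+1}})^{(\beta)}\neq\emptyset\quad\text{for all }n.$$
For such an $x$, the set $(C_x\cap F)^{(\beta)}$ meets each of the sets $\cl W_n\setminus W_{n+1}$. Those with even $n$ are pairwise disjoint, because $\cl W_{n+2}\subseteq W_{n+1}$. So $(C_x\cap F)^{(\beta)}$ is infinite, and $x\in H_{\beta+1}(F)$.
\end{proof}

\begin{theorem}\label{generic}
Let $\alpha<\omega_1$, and suppose that the set $Z=\{x\in X: C_x\in\Sc_\alpha\}$ has non-meager intersection with every nonempty open subset of $X$. Then $X$ has a $\sigma$-disjoint $\pi$-base and a dense metrizable subspace.
\end{theorem}

\begin{proof}
If $V$ were bad, Lemma \ref{bad} with $F=X$ would show that $V\cap Z=V\setminus H_\alpha(X)$ is meager. So there are no bad sets. Therefore a maximal disjoint family of nonempty open sets having $\sigma$-disjoint $\pi$-bases has dense union, and these $\pi$-bases together form a $\sigma$-disjoint $\pi$-base of $X$.

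Next we find $G_\delta$-points, adapting \cite[Lemma 5.3]{KOS}. Given a nonempty open set $U$, choose $x\in U\cap Z$ lying on the boundary of no member of $\N$. The set $U\cap\bigcap\{\Int N:x\in N\in\N\}$ is a $G_\delta$ containing $x$, so it contains a nonempty closed $G_\delta$-set $F$. Since $F\subseteq C_x$, the space $F$ has an isolated point, and this point is a $G_\delta$ in $X$.

Thus the points of countable character form a dense subspace of $X$. It is first countable and inherits a $\sigma$-disjoint $\pi$-base, so Proposition \ref{white} applies.
\end{proof}

Proposition \ref{sections} and the Baire category theorem now give

\begin{corollary}\label{positive}
For every $\alpha<\omega_1$, each compact space in $\LS(\Sc_\alpha)$ has a dense metrizable subspace. In particular, this holds for each compact space in $\LS(<\omega)$.
\end{corollary}

\begin{corollary}
For every $\alpha<\omega_1$, each compact ccc space in $\LS(\Sc_\alpha)$ has a countable $\pi$-base.
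\end{corollary}

\section{Countably fibered compacta need not have dense metrizable subspaces}\label{s:example}

Todor\v cevi\'c \cite{Tod81} used the tree of closed subsets of a stationary co-stationary set to obtain, in ZFC, a Corson compact space without a dense metrizable subspace; see \cite{LST} for recent work on such spaces. His space is not in $\LS(\leqslant\omega)$, by \cite[Proposition 3.1]{KOS}. We prove the following.

\begin{theorem}\label{example}
There is a first countable zero-dimensional Corson compact space $X$ such that
\begin{enumerate}
\item[$(a)$] $X$ maps continuously onto $2^\omega$ with all fibers countable;
\item[$(b)$] no nonempty open subset of $X$ has a $\sigma$-disjoint $\pi$-base.
\end{enumerate}
In particular, $X\in\KLS(\leqslant\omega)$ and every metrizable subspace of $X$ is nowhere dense.
\end{theorem}

Three known ideas enter the construction. A stationary co-stationary set excludes uncountable chains while allowing enough countable chains to be bounded, as in \cite{BHK} and \cite{Tod81}. An ordering modulo finite sets is turned into a space with well-ordered fibers over $2^\omega$, as in Bell \cite{Bell} and Todor\v cevi\'c \cite[Theorem 8.4]{Tod00}; see also \cite{BN}. Finally, we use a fusion of the kind familiar from Silver and Grigorieff forcing \cite{Gri}. What makes them work together is Lemma \ref{antichain}. It provides upper bounds which are numerous enough for fusion, although no real almost contains two of them.

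Let $\F$ be the set of all partial functions from $\omega$ to $2$ whose domain has infinite complement. Functions are identified with their graphs. We write $f\subseteq^*g$, and say that $f$ is \emph{almost contained} in $g$, if $f\setminus g$ is finite. We write $f=^*g$ if $f\subseteq^*g\subseteq^*f$. The words \emph{chain} and \emph{upper bound} refer to $\subseteq^*$. Two functions are \emph{orthogonal} if they take different values at infinitely many points of their common domain. Orthogonality is preserved when either function is replaced by an upper bound of it, and orthogonal functions have no common upper bound.

\begin{lemma}\label{antichain}
For every nonempty countable chain $b\subseteq\F$ there is a set $E(b)\subseteq\F$ of $\cont$ pairwise orthogonal upper bounds of $b$ with the following property.
\begin{enumerate}
\item[$(\dagger)$] Let $x\in2^\omega$ be an upper bound of $b$. For $k\in\omega$, let $p_k\subseteq x\rest[k,\omega)$ be almost contained in a member of $b$. Then some $e\in E(b)$ contains $p_k$ for infinitely many $k$.
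\end{enumerate}
\end{lemma}

\begin{proof}
First, $b$ has an upper bound $g\in\F$. Indeed, let $f_0\subseteq^*f_1\subseteq^*\cdots$ be cofinal in $b$. Recursively choose $g_n=^*f_n$ and distinct integers $m_n$ so that $g_n\subseteq g_{n+1}$ and $m_0,\dots,m_n\notin\dom g_n$, and put $g=\bigcup_ng_n$. Split $\omega\setminus\dom g$ into two infinite sets $d$ and $d'$.

Consider a pair $(x,(p_k))$ as in $(\dagger)$. Each $p_k$ is almost contained in $g$. So there are $0=k_0<k_1<\cdots$ such that, for every $j$, the interval $[k_j,k_{j+1})$ meets both $d$ and $d'$, and
$$p_{k_j}\rest[k_{j+1},\omega)\subseteq g.$$
Put
$$I=\bigcup_{j\in\omega}[k_{2j},k_{2j+1}),\qquad h=(x\rest I)\cup\bigl(g\rest(\omega\setminus I)\bigr).$$
Since both $x$ and $g$ are upper bounds of $b$, so is $h$. Moreover, $p_{k_{2j}}\subseteq h$ for all $j$. To see this, let $m\in\dom p_{k_{2j}}$. If $m\in I$, use $p_{k_{2j}}\subseteq x$. If $m\notin I$, then $m\geqslant k_{2j+1}$, so $p_{k_{2j}}(m)=g(m)=h(m)$. Finally, $h$ is undefined on the infinite sets $d\setminus I$ and $d'\setminus I$. Hence $h$ has $\cont$ extensions with domain $\dom h\cup d$. They all belong to $\F$, and their restrictions to $d$ are distinct.

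There is at least one pair $(x,(p_k))$ as in $(\dagger)$, and there are at most $\cont$. List them in type $\cont$, allowing repetitions, and let $h_\xi$ be the function associated above with the $\xi$th pair. Recursively choose an extension $e_\xi$ of $h_\xi$ with domain $\dom h_\xi\cup d$ so that $e_\xi\rest d\neq^*e_\eta\rest d$ for all $\eta<\xi$. This is possible because each $\eta$ excludes only countably many extensions. Put $E(b)=\{e_\xi:\xi<\cont\}$.
\end{proof}

Fix a stationary co-stationary set $A\subseteq\omega_1$. We define sets $T_\alpha\subseteq\F$, $\alpha<\omega_1$, and a function $\ell$ from their union $T$ into $A$. Let $T_0=\{\emptyset\}$ and $\ell(\emptyset)=\min A$. Suppose that $\alpha>0$ and that $T_{<\alpha}=\bigcup_{\beta<\alpha}T_\beta$ is a tree under $\subseteq^*$, with levels $T_\beta$, in which incomparable elements are orthogonal and $\ell$ is strictly increasing. For each chain $b\subseteq T_{<\alpha}$ meeting all the levels $T_\beta$, $\beta<\alpha$, let $\delta=\sup\ell[b]$ and proceed as follows.
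\begin{itemize}
\item If $\alpha$ is a successor, put all of $E(b)$ into $T_\alpha$, and let $\ell$ map $E(b)$ onto $A\setminus(\delta+1)$.
\item If $\alpha$ is a limit and $\delta\in A$, put all of $E(b)$ into $T_\alpha$, and let $\ell$ take the constant value $\delta$ on $E(b)$.
\item If $\alpha$ is a limit and $\delta\notin A$, add nothing.
\end{itemize}

Let us check the induction hypothesis. Two different chains $b,b'$ of this kind contain orthogonal elements at some level, so every member of $E(b)$ is orthogonal to every member of $E(b')$. For the same reason, $e\in E(b)$ is orthogonal to every $t\in T_{<\alpha}\setminus b$. Also, $e$ is not almost contained in any $t\in b$, since it would then be almost contained in the other members of $E(b)$. So the set of predecessors of $e$ is exactly $b$, and the hypothesis is preserved.

We denote the order of the tree $T$ by $\leqslant$. The tree has the following properties.
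\begin{enumerate}
\item[(T1)] Incomparable elements of $T$ are orthogonal.
\item[(T2)] Each $t\in T$ has $\cont$ immediate successors, and $\ell$ is unbounded on them.
\item[(T3)] If $t_0<t_1<\cdots$ and $\sup_k\ell(t_k)\in A$, then $E(b)\subseteq T$, where $b=\{t\in T:t\leqslant t_k\text{ for some }k\}$.
\item[(T4)] All chains in $T$ are countable.
\end{enumerate}
Only (T4) needs a comment. An uncountable chain extends to a branch $(t_\alpha)_{\alpha<\omega_1}$ with $t_\alpha\in T_\alpha$. The function $\alpha\mapsto\ell(t_\alpha)$ is strictly increasing and continuous, so its range is a closed unbounded subset of $A$. This is impossible, because $A$ is co-stationary.

Let $P$ be the set of all $p\in\F$ such that $p=^*t$ for some $t\in T$. This $t$ is unique, and we denote it by $\hat p$. For $p\in P$ and $t\in T$ with $t\geqslant\hat p$, put
$$p\vee t=p\cup\bigl(t\rest(\omega\setminus\dom p)\bigr).$$
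Then $p\subseteq p\vee t=^*t$, so $p\vee t\in P$.

For $r\in2^\omega$ let $B_r=\{t\in T:t\subseteq^*r\}$. This set is downward closed, and by (T1) and (T4) it is a countable chain. Define
$$X=\{(r,b): r\in2^\omega\text{ and $b$ is a nonempty initial segment of }B_r\},$$
where $b=B_r$ is allowed. For $(r,b)\in X$ put
$$S(r,b)=\{p\in P:p\subseteq r\text{ and }\hat p\in b\}.$$
If $t\in b$, then $t\cap r\in S(r,b)$. Hence $b=\{\hat p:p\in S(r,b)\}$, and the map $(r,b)\mapsto(r,S(r,b))$ is one-to-one. We give $X$ the topology that makes this map an embedding into $2^\omega\times\mathcal P(P)$, where $\mathcal P(P)$ is identified with the Cantor cube $2^P$. Thus the topology is generated by the projection $\varphi(r,b)=r$, the sets
$$[p]=\{(r,b)\in X:p\subseteq r\text{ and }\hat p\in b\},\qquad p\in P,$$
and their complements.

\begin{lemma}\label{compact}
$X$ is a first countable zero-dimensional Corson compact space, and $\varphi$ maps $X$ onto $2^\omega$ with countable fibers.
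\end{lemma}

\begin{proof}
We claim that the image of $X$ consists exactly of the pairs $(r,S)$ such that
\begin{enumerate}
\item[(i)] $\emptyset\in S$;
\item[(ii)] $p\subseteq r$ for every $p\in S$;
\item[(iii)] if $q\in S$, $p\in P$, $\hat p\leqslant\hat q$ and $p\setminus q\subseteq r$, then $p\in S$.
\end{enumerate}
Points of the image satisfy (i) and (ii) trivially. They satisfy (iii) because $q\subseteq r$ and $p\setminus q\subseteq r$ imply $p\subseteq r$.

Conversely, given $(r,S)$ satisfying (i)--(iii), put $b=\{\hat q:q\in S\}$. This is a nonempty subset of $B_r$. By (iii), $S$ contains every $p\in P$ such that $p\subseteq r$ and $\hat p$ lies below or equals a member of $b$. Taking $p=t\cap r$, for $t$ below a member of $b$, shows that $b$ is downward closed. It follows that $(r,b)\in X$ and $S=S(r,b)$.

Conditions (i) and (ii) are closed. In (iii) the set $p\setminus q$ is finite, so for fixed $p$ and $q$ this condition is clopen. Hence $X$ is compact and zero-dimensional. Each $S(r,b)$ is countable, so $X$ is Corson compact. Each $B_r$ is a nonempty countable well-ordered set, so the fibers of $\varphi$ are nonempty and countable. They are also $G_\delta$-sets, so all points of $X$ are $G_\delta$, and $X$ is first countable.
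\end{proof}

Each $[p]$ is nonempty, since it contains $(r,B_r)$ for any $r\supseteq p$. Also $[\emptyset]=X$, and $p\subseteq q$ implies $[q]\subseteq[p]$. If $\hat p$ and $\hat q$ are incomparable, then $[p]\cap[q]=\emptyset$. Using the sets $[p\vee t]$, where $t$ is an immediate successor of $\hat p$, we see that
\begin{equation}\label{cells}
\text{each $[p]$ contains $\cont$ pairwise disjoint nonempty open sets.}
\end{equation}

\begin{lemma}\label{pibase}
If $p\in P$ and an open set $U$ meets $[p]$, then there is $q\in P$ with $q\supseteq p$ and $[q]\subseteq U$.
\end{lemma}

\begin{proof}
Take $(r,b)\in U\cap[p]$ and a basic neighborhood
$$O=\{(r',b')\in X:r'\rest m=r\rest m\}\cap\bigcap_{i\leqslant k}[p_i]\setminus\bigcup_{j<l}[q_j]$$
of $(r,b)$ contained in $U$, with $p_0=p$. All the $p_i$ are contained in $r$, and all the $\hat p_i$ belong to $b$. Let $t$ be the largest of the $\hat p_i$. If $\hat q_j\leqslant t$, then $\hat q_j\in b$, and so $q_j\not\subseteq r$. Increasing $m$, we may assume that each such $q_j$ disagrees with $r$ somewhere below $m$.

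Put $p'=(r\rest m)\cup p_0\cup\dots\cup p_k$, so that $p'=^*t$. By (T2), there is an immediate successor $t'$ of $t$ such that $t'\not\leqslant\hat q_j$ for all $j<l$. Then $t'$ is incomparable with every $\hat q_j$ for which $\hat q_j\not\leqslant t$.

Let $q=p'\vee t'$. Since $q\supseteq p'$, the set $[q]$ is contained in each $[p_i]$, and all its points $(r',b')$ satisfy $r'\rest m=r\rest m$. It misses $[q_j]$ by the choice of $m$ if $\hat q_j\leqslant t$, and by the choice of $t'$ otherwise. So $[q]\subseteq O$.
\end{proof}

\begin{lemma}\label{fusion}
Let $\U_n$, $n\in\omega$, be disjoint families of open subsets of $X$, and let $p^*\in P$. Then there is $q\in P$ with $q\supseteq p^*$ such that, for every $n$, the set $[q]$ meets only finitely many members of $\U_n$.
\end{lemma}

\begin{proof}
Let $D_k$ be the set of all $p\in P$ such that $[p]$ meets at most one member of each of the families $\U_0,\dots,\U_k$. Every extension in $P$ of a member of $D_k$ is in $D_k$. Applying Lemma \ref{pibase} at most $k+1$ times shows that every member of $P$ has an extension in $D_k$.

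For $p\in P$, $k\in\omega$ and $\gamma<\omega_1$ there is $u=u(p,k,\gamma)\in P$ such that
\begin{enumerate}
\item[(1)] $\dom u\subseteq[k,\omega)$ and $p\rest[k,\omega)\subseteq u$;
\item[(2)] $\hat u>\hat p$ and $\ell(\hat u)>\gamma$;
\item[(3)] $s\cup u\in D_k$ for every function $s\colon k\to2$.
\end{enumerate}
Indeed, choose $t>\hat p$ with $\ell(t)>\gamma$, and put $u_0=(p\vee t)\rest[k,\omega)$. List the functions from $k$ to $2$ as $s_i$, $i<2^k$. Given $u_i$, extend $s_i\cup u_i$ to a member of $D_k$, and let $u_{i+1}$ be the restriction of this member to $[k,\omega)$. Then $u=u_{2^k}$ is as required.

For $\delta<\omega_1$, let $Q_\delta$ be the closure of $\{p^*\}$ under the operations $p\mapsto u(p,k,\gamma)$ with $k\in\omega$ and $\gamma<\delta$. The sets $Q_\delta$ are countable and form a continuous increasing chain. Hence the limit ordinals $\delta$ such that $\ell(\hat p)<\delta$ for all $p\in Q_\delta$ form a closed unbounded set. Fix such a $\delta$ in $A$, and ordinals $\gamma_k$ increasing to $\delta$. Define
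$$p_0=u(p^*,0,\gamma_0),\qquad p_{k+1}=u(p_k,k+1,\gamma_{k+1}).$$
All the $p_k$ lie in $Q_\delta$. By (2), $\hat p_0<\hat p_1<\cdots$ and $\sup_k\ell(\hat p_k)=\delta$. Let $b$ be the downward closure of this sequence in $T$. By (T3), $E(b)\subseteq T$.

If $m\in\dom p_k$, then by (1) we have $m\geqslant k$ and $p_m(m)=p_k(m)$. So $\bigcup_kp_k$ is a function, and we can extend it to some $x\in2^\omega$. Then $x$ is an upper bound of $b$, and $p_k\subseteq x\rest[k,\omega)$. By $(\dagger)$, some $e\in E(b)$ contains $p_k$ for infinitely many $k$.

Put $q=p^*\vee e$. Since $q=^*e$ and $\dom p_k\subseteq[k,\omega)$, the function $q$ also contains $p_k$ for infinitely many $k$. Given $n$, take such a $k$ with $k\geqslant n$. Then
$$[q]\subseteq[p_k]=\bigcup_{s\colon k\to2}[s\cup p_k],$$
and by (3) this set meets at most $2^k$ members of $\U_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
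Lemma \ref{compact} gives $(a)$ and the general properties of $X$. Suppose that a nonempty open set $U$ has a $\pi$-base $\bigcup_n\U_n$, where each $\U_n$ is disjoint. By Lemmas \ref{pibase} and \ref{fusion}, there is $q\in P$ such that $[q]\subseteq U$ and $[q]$ meets only countably many members of this $\pi$-base. Then $[q]$ has a countable $\pi$-base, which contradicts \eqref{cells}. This proves $(b)$.

If a metrizable subspace of $X$ were dense in a nonempty open set, that set would have a $\sigma$-disjoint $\pi$-base, by the observation following Proposition \ref{white}. So all metrizable subspaces of $X$ are nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(a)\Rightarrow(b)\Rightarrow(c)$ follow from the definitions. If $\K$ contains all countable compact spaces, then the space of Theorem \ref{example} refutes $(c)$. Hence $(c)\Rightarrow(d)$. Finally, $(d)\Rightarrow(a)$ follows from Proposition \ref{omit} and Corollary \ref{positive}.
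\end{proof}

\begin{remark}
Avil\'es and Krupski \cite[Example C]{AK} found a Corson compact space in $\LS(\leqslant\omega)$ which is not Gul'ko compact. Gul'ko compacta have dense metrizable subspaces \cite{Lei,Gru}, so Theorem \ref{example} strengthens their result as well.
\end{remark}

\section{Absoluteness}

It is shown in \cite[Theorem 5.6]{KOS} that $\KLS(<\omega)$ is absolute, and \cite[Question 7.2]{KOS} asks whether the same holds for the class of compact spaces in $\LS(<\omega)$. We prove this for all the classes $\LS(\Sc_\alpha)$. As in \cite{KOS}, the tool is the absoluteness of well-foundedness.

We recall the setting from \cite[Section 5]{KOS}; see also \cite{Kub}. Let $M\subseteq W$ be transitive models of ZFC, let $X$ be a compact space in $M$, and let $\lat$ be the lattice of closed subsets of $X$ in $M$. In either model, the set $\Ult(\lat)$ of maximal filters of $\lat$ is a compact space, and the map
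$$a\mapsto a^+=\{y\in\Ult(\lat):a\in y\}$$
is an isomorphism of $\lat$ onto a basic lattice for it. In $M$ this space is homeomorphic to $X$. Its version in $W$ is the \emph{interpretation} of $X$ in $W$.

\begin{theorem}\label{absolute}
Suppose that, in $M$, $\alpha$ is a countable ordinal and $X$ is a compact space in $\LS(\Sc_\alpha)$. Then, in $W$, the interpretation of $X$ belongs to $\LS(\Sc_\alpha)$.
\end{theorem}

\begin{proof}
In $M$, fix the tree $\tau_\alpha$ with its function $\rho$, and a family $\{N_i:i\in\omega\}\subseteq\lat$ all of whose sections are in $\Sc_\alpha$. In either model, let $C_y$ denote the section of $\{N_i^+:i\in\omega\}$ at $y\in\Ult(\lat)$. A \emph{witness} is a pair of families $(a_s)_{s\in\tau_\alpha}$, $(h_i)_{i\in\omega}$ of elements of $\lat$ such that
\begin{enumerate}
\item[(1)] $(a_s)$ is an $\alpha$-scheme;
\item[(2)] for every $i$, either $h_i\subseteq N_i$ or $h_i\cap N_i=\emptyset$;
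\item[(3)] $h_0\cap\dots\cap h_n\neq\emptyset$ for every $n$;
\item[(4)] $a_s\cap\bigcap\{N_i:i<n,\ h_i\subseteq N_i\}\neq\emptyset$ for all $s$ and $n$.
\end{enumerate}
We claim that, in either model, a witness exists if and only if $C_y^{(\alpha)}\neq\emptyset$ for some $y\in\Ult(\lat)$.

Given such a $y$, Lemma \ref{scheme} yields an $\alpha$-scheme $(a_s)$ in $\lat$ such that each $a_s^+$ meets $C_y$. If $N_i\in y$, put $h_i=N_i$. Otherwise, use the maximality of $y$ to choose $h_i\in y$ disjoint from $N_i$. This gives a witness.

Conversely, given a witness, extend $\{h_i:i\in\omega\}$ to a maximal filter $y$. By (2), $N_i\in y$ exactly when $h_i\subseteq N_i$. By (4) and compactness, each $a_s^+$ meets $C_y$. So $C_y^{(\alpha)}\neq\emptyset$ by Lemma \ref{scheme}, and the claim is proved.

In $M$, enumerate the disjoint union of $\tau_\alpha$ and $\omega$ in type $\omega$. Each instance of (1)--(4) involves only finitely many terms. The finite sequences of elements of $\lat$ that violate no instance form a tree, which is the same in $M$ and in $W$, and the witnesses are its infinite branches. By the claim, this tree has no infinite branch in $M$. So it has an ordinal rank function in $M$, and hence no infinite branch in $W$. Applying the claim and Proposition \ref{sections} in $W$ completes the proof.
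\end{proof}

\begin{corollary}
The class of compact spaces in $\LS(<\omega)$ is absolute.
\end{corollary}

It is noted in \cite{KOS} that $\KLS(\leqslant\omega)$ is consistently not absolute. With Theorem \ref{example}, the same reasoning needs no additional hypothesis.

\begin{corollary}
Every countable transitive model $M$ of ZFC contains a space which is in $\KLS(\leqslant\omega)$ in $M$, but whose interpretation in some generic extension of $M$ is not in $\LS(\leqslant\omega)$.
\end{corollary}

\begin{proof}
Let $X$ be the space of Theorem \ref{example}, constructed in $M$. By a theorem of Todor\v cevi\'c \cite{Tod99}, stated as \cite[Proposition 5.2]{KOS}, a compact space has a $\sigma$-disjoint $\pi$-base if its interpretation has countable tightness in every generic extension by its regular open algebra. So the interpretation of $X$ in some such extension has uncountable tightness. Compact spaces in $\LS(\leqslant\omega)$ have countable tightness \cite[Corollary 2.12]{KOS}.
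\end{proof}

\section{Open questions}

The space of Theorem \ref{example} has weight $\cont$.

\begin{question}
Is it consistent that all compact spaces of weight $\omega_1$ in $\LS(\leqslant\omega)$ have dense metrizable subspaces? Does this follow from $\mathrm{PFA}$?
\end{question}

The next question is a variant of one asked in \cite{LST} for Corson compacta.

\begin{question}
Is there, in ZFC, a space $X\in\KLS(\leqslant\omega)$ such that $X^2$ has a dense metrizable subspace but $X$ does not?
\end{question}

\end{document}
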